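\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=32mm,right=32mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp congestion exponents]{Sharp congestion exponents for stationary mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strong congestion can be in a stationary second-order mean-field game before classical solutions cease to exist. Let $\alpha$ be the congestion exponent, let $\gamma$ be the growth exponent of the Hamiltonian, and set $\alpha_*=\frac{2-\gamma}{2(\gamma-1)}$. Under growth conditions alone, we prove existence in every dimension for $\alpha\le\alpha_*$. If the Hamiltonian is radial at infinity and $\gamma\le 36$, which covers the usual subquadratic and quadratic models, we prove existence in every dimension for $\alpha<\alpha_*+1$. Neither result requires monotonicity. Both thresholds are optimal, the first in dimension at least three: beyond them, there are monotone games with smooth data and no classical solution.
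\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), introduced in \cite{LL07,HMC}, describe equilibria among very many small players. They consist of a Hamilton--Jacobi equation for the value function and a Fokker--Planck equation for the density of the players. In a model with congestion, motion is expensive where the crowd is dense and almost free where it is sparse. The equations are therefore singular at zero density, and the main regularity question is whether the density stays positive.

We consider this question for the following problem on the unit torus $\Tt^d$, $d\ge1$.

\begin{problem}\label{P1}
Given $H\in C^\infty(\Tt^d\times\Rr^d)$, $V\in C^\infty(\Tt^d\times(0,\infty))$, and $\alpha>0$, find $u,m\in C^\infty(\Tt^d)$ with $m>0$ such that
\begin{equation}\label{mfg}
\begin{cases}
u-\Delta u+m^\alpha H\big(x,\frac{Du}{m^\alpha}\big)+V(x,m)=0,\\[3pt]
m-\Delta m-\div\big(m\,D_pH\big(x,\frac{Du}{m^\alpha}\big)\big)=1.
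\end{cases}
\end{equation}
\end{problem}

In the underlying game, a player chooses the drift $v$ in $dX=v\,dt+\sqrt2\,dW$ and pays the discounted running cost $m^\alpha L(X,v)-V(X,m)$, where $H(x,p)=\sup_v\{-v\cdot p-L(x,v)\}$. Players leave at unit rate and are replaced by uniformly distributed newcomers. We write $\gamma>1$ for the growth exponent of $H$ and set
\[
\gamma'=\frac{\gamma}{\gamma-1},\qquad \alpha_*=\frac{2-\gamma}{2(\gamma-1)},\qquad\text{so that}\qquad \alpha_*+1=\frac{\gamma'}{2}.
\]
The model example of \cite{EG} is
\begin{equation}\label{example}
L(x,v)=a_0(x)(1+|v|^2)^{\gamma'/2},\qquad 0<a_0\in C^\infty(\Tt^d).
\end{equation}

Congestion models and their uniqueness theory go back to Lions \cite{Lions}. For time-dependent problems, there are short-time results in \cite{GV,Graber} and global weak solutions in \cite{AP}. Weak solutions of stationary problems were constructed by monotonicity in \cite{FG,FGU}, and first-order examples with vanishing density appear in \cite{EFGNV}. We know of two existence theorems for Problem \ref{P1} itself; see also the recent account in \cite{FGM}. Gomes and Mitake \cite{GM} treated $H=\frac12|p|^2+b(x)\cdot p$ with $\alpha<1$, using a cancellation specific to that Hamiltonian. Evangelista and Gomes \cite{EG} treated general subquadratic Hamiltonians when
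\begin{equation}\label{EGrange}
\alpha<\alpha_*,\qquad \alpha<2,\qquad d<4+\frac2\alpha .
\end{equation}
Both papers assume that $V$ is bounded and that the game is monotone. Lions's monotonicity condition allows $\alpha$ to be as large as $4/\gamma$, and it is natural to ask whether classical solutions exist in that whole range. We show that in general they do not, and we locate the thresholds.

The assumptions are listed in Section \ref{sec:ass}. Assumptions \ref{AV} and \ref{AH} are growth conditions, Assumption \ref{AR} says that $H$ is radial at infinity, and Assumption \ref{AM} is monotonicity. Our first theorem contains the main theorem of \cite{EG}. It removes the last two restrictions in \eqref{EGrange}, includes the endpoint of the first, and gives existence without convexity or monotonicity.

\begin{theorem}\label{T1}
Let Assumptions \ref{AV} and \ref{AH} hold with $1<\gamma<2$, and let $0<\alpha\le\alpha_*$. Then Problem \ref{P1} has a solution in every dimension. Under Assumption \ref{AM}, the solution is unique.
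\end{theorem}

For Hamiltonians such as those of \eqref{example} and \cite{GM}, the threshold rises by one, and superquadratic growth is allowed.

\begin{theorem}\label{T2}
Let Assumptions \ref{AV} and \ref{AR} hold, and suppose that
\begin{equation}\label{range2}
1<\gamma\le36\ \text{ and }\ 0<\alpha<\frac{\gamma'}2,
\qquad\text{or}\qquad
\gamma>36\ \text{ and }\ 0<\alpha\le\frac1\gamma+\frac1{2(\gamma-1)}.
\end{equation}
Then Problem \ref{P1} has a solution in every dimension. Under Assumption \ref{AM}, the solution is unique.
\end{theorem}

The next two theorems show that $\alpha_*$ and $\gamma'/2$ cannot be improved.

\begin{theorem}\label{T3}
Let $d\ge3$, $\gamma>1$, and $\max\{0,\alpha_*\}<\alpha<4/\gamma$. There are $H$ and $V$ satisfying Assumptions \ref{AV}, \ref{AH}, and \ref{AM} for which Problem \ref{P1} has no solution. Moreover, the inequalities in Assumption \ref{AM} are strict, $H(x,0)<0$, and $V$ and all its derivatives are bounded.
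\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge1$, $\gamma>1$, and $\alpha\ge\gamma'/2$. Let $H=H(p)$ be even and convex, with $H(0)\le0$, and let it satisfy Assumption \ref{AH}. Set
\[
V(x,m)=-\Lambda\cos(2\pi x_1)-\arctan m .
\]
If $\Lambda$ is large, then Problem \ref{P1} has no solution that is an even function of $x_1$ alone. If Assumption \ref{AM} also holds, it has no solution at all.
\end{theorem}

For instance, take \eqref{example} with $\gamma=3/2$. The theorem in \cite{EG} requires $\alpha<1/2$ and a bound on $d$. We obtain existence for $\alpha<3/2$ in all dimensions. When $a_0$ is constant, we also obtain non-existence, for a suitable $V$, in the rest of the monotone range, $3/2\le\alpha\le8/3$. For $H=\frac12|p|^2$, Theorem \ref{T4} applies to $1\le\alpha\le2$, so the restriction $\alpha<1$ in \cite{GM} is necessary. Theorem \ref{T3} shows that the hypotheses of \cite{EG} on $H$ and $V$ do not suffice for any $\alpha\in(0,2)$ when $\gamma=2$ and $d\ge3$.

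Some cases remain open. For $\gamma>36$, we do not reach $\gamma'/2$; the number $36$ comes from the algebraic Lemma \ref{L:theta}, and we have no reason to think it significant. We do not know the threshold under Assumption \ref{AH} when $d\le2$. Finally, like \cite{EG}, we impose no bound on $D_xH$, and the proof of Theorem \ref{T3} uses this freedom. We do not know the threshold for non-radial Hamiltonians with $|D_xH|\le C(1+|p|^\gamma)$.

A scaling argument suggests both thresholds. The source term in \eqref{mfg} tends to keep $m$ above $r^2$ at scale $r$. If $u$ oscillates by $r^s$ at that scale, the drift has size $r^{(s-1-2\alpha)(\gamma-1)}$. This is smaller than the critical size $1/r$ exactly when $\alpha<\alpha_*+s/2$. Theorems \ref{T1} and \ref{T2} correspond to $s=0$ and $s=2$.

The proofs use several earlier ideas. The pair of multipliers in Proposition \ref{P:upper} is a variant, with positive powers of $m$, of the pair used in \cite{EG}, where the Hamilton--Jacobi equation is also tested against the heat kernel. Rescaling at a minimum of $m$ and applying Harnack's inequality is done in \cite{CGPS}. Averaging $\log m$ against a Gaussian goes back to Nash \cite{Nash}. Section \ref{sec:radial} uses the integral Bernstein method; see \cite{LL89} and, for its use on superlevel sets, \cite{CG}. The new point there is to apply the method to $|Du|/m^\theta$, using both equations at once, with $\theta$ chosen to control the cross term that congestion creates.

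Section \ref{sec:ass} states the assumptions, and Section \ref{sec:prelim} collects preliminary estimates. Sections \ref{sec:lower} and \ref{sec:radial} contain the a priori bounds for general and for asymptotically radial Hamiltonians. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:exist}, and Theorems \ref{T3} and \ref{T4} in Section \ref{sec:nonexist}.

\section{Main assumptions}\label{sec:ass}

The first two assumptions concern only the size of the data.

\begin{hyp}\label{AV}
There is $C>0$ such that $|V(x,m)|\le C(1+m^\alpha)$ for all $x$ and $m$.
\end{hyp}

\begin{hyp}\label{AH}
There are $\gamma>1$ and $c,C>0$ such that, for all $x$ and $p$,
\begin{gather*}
c|p|^\gamma-C\le H(x,p)\le C(1+|p|^\gamma),\qquad |D_pH(x,p)|\le C(1+|p|^{\gamma-1}),\\
p\cdot D_pH(x,p)-H(x,p)\ge c|p|^\gamma-C .
\end{gather*}
\end{hyp}

Assumption \ref{AH} is equivalent to Assumptions 3, 4, and 6 of \cite{EG} taken together. Here we allow different constants in the upper and lower bounds of their Assumption 4, as the example \eqref{example} requires. We do not need the condition $H(x,0)\le0$ of \cite{EG}.

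\begin{hyp}\label{AR}
There are $\gamma>1$ and a positive function $a\in C^\infty(\Tt^d)$ with the following property. For each $\eps>0$, there is $C_\eps$ such that, for all $x$ and $p$,
\[
\big|D_pH(x,p)-a(x)|p|^{\gamma-2}p\big|\le\eps|p|^{\gamma-1}+C_\eps .
\]
\end{hyp}

Integrating along rays, and enlarging $C_\eps$, we get
\begin{equation}\label{Hrad}
\Big|H(x,p)-\frac{a(x)}{\gamma}|p|^\gamma\Big|\le\eps|p|^\gamma+C_\eps .
\end{equation}
Hence, Assumption \ref{AR} implies Assumption \ref{AH}.

The last assumption is Lions's condition. We use it only through the uniqueness argument.

\begin{hyp}\label{AM}
The potential $V$ is strictly decreasing in $m$. Moreover, $D^2_{pp}H\ge0$ and
\[
\Qq[H]:=p\cdot D_pH-H-\frac\alpha4\,p^TD^2_{pp}H\,p\ge0 .
\]
\end{hyp}

\begin{remark}
Assumptions \ref{AH} and \ref{AM} force $\alpha\le4/\gamma$. Indeed, along a ray $|p|=t$, the function $\ell=p\cdot D_pH-H$ satisfies $t\ell'=p^TD^2_{pp}Hp\le\frac4\alpha\ell$, so $\ell\le Ct^{4/\alpha}$ for $t\ge1$. Thus, for $d\ge3$, Theorems \ref{T1} and \ref{T3} cover all exponents allowed by monotonicity, except possibly $\alpha=4/\gamma$.
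\end{remark}

We close this section with the examples. For \eqref{example}, the optimal velocity $v=-D_pH$ solves $p=-\gamma'a_0(1+|v|^2)^{\gamma'/2-1}v$. Therefore, Assumption \ref{AR} holds with $a=(\gamma'a_0)^{1-\gamma}$. Also, $p\cdot D_pH-H=L$ and
\[
p^TD^2_{pp}H\,p=\frac{\gamma'|v|^2}{1+(\gamma'-1)|v|^2}\,L<\gamma L ,
\]
so $\Qq[H]>0$ for $\alpha\le4/\gamma$. The Hamiltonian of \cite{GM} satisfies Assumption \ref{AR} with $\gamma=2$ and $a=1$, and $\Qq[H]\ge0$ for $\alpha\le2$.

\section{Preliminary estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:radial}, $(u,m)$ is an arbitrary solution of Problem \ref{P1}. The positive constants $c$ and $C$ depend only on $d$, $\alpha$, $\gamma$, and the bounds in the assumptions in force. Under Assumption \ref{AR}, these bounds include $\min a$, $\|a\|_{C^1}$, and $\|H(\cdot,0)\|_\infty$. Integrals are over $\Tt^d$ unless a domain is shown, and $A\simeq B$ means $cB\le A\le CB$. We set
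\begin{gather*}
P=\frac{Du}{m^\alpha},\qquad b=D_pH(x,P),\qquad \xi=D\log m,\\
M=\max m,\qquad \lambda=\frac Mm\ge1,\qquad \ba=(\gamma-1)\alpha .
\end{gather*}

\subsection{Maximum principle}

\begin{pro}\label{P:max}
Under Assumptions \ref{AV} and \ref{AH}, we have $\int m=1$, $M\ge1$, and $\|u\|_\infty\le CM^\alpha$.
\end{pro}

\begin{proof}
The first two claims follow by integrating the second equation in \eqref{mfg}. At a maximum point of $u$, the first equation gives $u\le-m^\alpha H(x,0)-V\le CM^\alpha$. Minimum points are treated in the same way.
\end{proof}

\subsection{Estimates for the Fokker--Planck equation}

After division by $m$, the second equation in \eqref{mfg} reads
\begin{equation}\label{FPlog}
\div(\xi+b)=1-\frac1m-\xi\cdot(\xi+b).
\end{equation}

\begin{lemma}
For $Q\ge2$ and $r\ge0$,
\begin{align}
\int m^Q|\xi|^2&\le\int m^Q|b|^2+2\int m^{Q-1},\label{pos}\\
\int m^{-r-1}&\le\int m^{-r}\Big(1+\frac{r+1}4|b|^2\Big).\label{neg}
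\end{align}
\end{lemma}

\begin{proof}
Multiplying \eqref{FPlog} by $m^k$ gives $\int m^k+(k-1)\int m^k\,\xi\cdot(\xi+b)=\int m^{k-1}$. For $k=Q$, use $\xi\cdot(\xi+b)\ge\frac12|\xi|^2-\frac12|b|^2$. For $k=-r$, use $\xi\cdot(\xi+b)\ge-\frac14|b|^2$.
\end{proof}

\subsection{An upper bound on $m$}

The next estimate holds for all $\alpha$ and $d$. It is what removes the restriction on the dimension in \eqref{EGrange}.

\begin{pro}\label{P:upper}
Let Assumptions \ref{AV} and \ref{AH} hold with $\gamma<2$. Then $M+\|u\|_\infty\le C$.
\end{pro}

\begin{proof}
Let $v=u+\|u\|_\infty$, so that $0\le v\le CM^\alpha$. Let $q\ge2$ and $Q=q+\alpha$. Multiply the equations in \eqref{mfg} by $-m^q$ and $qvm^{q-1}$, respectively, add them, and integrate. The terms containing $Du\cdot Dm$ cancel, and we obtain
\[
\int m^Q(q\,b\cdot P-H)+q(q-1)\int vm^q\,\xi\cdot(\xi+b)+q\int vm^q=\int m^q(u+V)+q\int vm^{q-1},
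\]
where $H=H(x,P)$. By Assumption \ref{AH}, $q\,b\cdot P-H\ge q(c|P|^\gamma-C)$. We also have $M^\alpha m^q=m^Q\lambda^\alpha$ and $1/m\le\lambda$. Dividing by $q$, we find
\[
\int m^Q|P|^\gamma\le CQ\int m^Q\lambda^\alpha|P|^{2\gamma-2}+CQ\int m^Q\lambda^{\alpha+1}.
\]
Since $2\gamma-2<\gamma$, Young's inequality gives
\[
\int m^Q|P|^\gamma\le CQ^\nu\int m^Q\lambda^\nu,\qquad \nu=\frac{(1+\alpha)\gamma}{2-\gamma}.
\]
We insert this in \eqref{pos}, using $|b|^2\le C(1+|P|^\gamma)$. For $n=m/M$, the result is
\[
\|n^{Q/2}\|_{H^1}^2\le CQ^{\nu+2}\int n^{Q-\nu},
\]
with $C$ independent of $Q$.

We now apply Moser's iteration. Let $\chi=1+1/d$, $Q_0=\nu+\alpha+2$, $Q_{j+1}=\chi Q_j+\nu$, and $I_j=\int n^{Q_j-\nu}$. Sobolev's inequality gives $I_{j+1}\le(CQ_j^{\nu+2}I_j)^\chi$. Because $Q_j\simeq\chi^j$, it follows that $I_j^{\chi^{-j}}\le CI_0$ for all $j$. The left-hand side tends to $1$, since $\max n=1$. Therefore, $1\le CI_0\le C\int n=C/M$. The bound on $u$ follows from Proposition \ref{P:max}.
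\end{proof}

\section{Lower bounds on $m$}\label{sec:lower}

In this section, the hypotheses of Theorem \ref{T1} are in force. The condition $\alpha\le\alpha_*$ means that $2\ba\le2-\gamma$. Let
\[
\mu=\min m=m(x_0)\le1 .
\]
We regard $u$ and $m$ as periodic functions on $\Rr^d$ and set
\[
\rho_t(x)=(4\pi t)^{-d/2}\exp\Big(-\frac{|x-x_0|^2}{4t}\Big),\qquad W(t)=\int_{\Rr^d}\rho_t\log m .
\]
We bound $W(\mu)$ from above and from below. The two bounds are incompatible when $\mu$ is small.

\begin{lemma}\label{L:Wup}
We have $\|Du\|_\infty\le C\mu^{-1/2}$ and $W(\mu)\le\log\mu+C$.
\end{lemma}

\begin{proof}
Proposition \ref{P:upper} and \eqref{mfg} give $\|\Delta u\|_\infty\le C+C\mu^{-\ba}\|Du\|_\infty^\gamma$. We combine this with the interpolation inequality $\|Du\|_\infty^2\le C\|u\|_\infty\|\Delta u\|_\infty$ and get
\[
\|Du\|_\infty\le C\mu^{-\ba/(2-\gamma)}\le C\mu^{-1/2}.
\]
Hence, $|b|\le C\mu^{-\ba-(\gamma-1)/2}\le C\mu^{-1/2}$.

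The function $\tilde m(x)=m(x_0+\sqrt\mu\,x)$ solves $\Delta\tilde m+\div(\tilde m\tilde b)=\mu(1-1/\tilde m)\,\tilde m$, where $\tilde b(x)=\sqrt\mu\,b(x_0+\sqrt\mu\,x)$. Here $|\tilde b|\le C$ and $|\mu(1-1/\tilde m)|\le1$. By Harnack's inequality for divergence-form equations with bounded coefficients \cite[Theorem 8.20]{GT}, $\sup_B\tilde m\le C\inf_B\tilde m$ on every unit ball $B$. A chain of such balls gives
\[
\log m(x)\le\log\mu+C\big(1+|x-x_0|/\sqrt\mu\big).
\]
It remains to integrate against $\rho_\mu$.
\end{proof}

\begin{lemma}\label{L:Wlow}
We have $W(\mu)\ge\frac12\log\mu-C$.
\end{lemma}

\begin{proof}
Let $\Gamma=m^\alpha|P|^\gamma$. By Proposition \ref{P:upper}, $\Delta u\ge c\Gamma-C$. Since $u$ is bounded and $\frac{d}{dt}\int_{\Rr^d}u\rho_t=\int_{\Rr^d}\rho_t\Delta u$, we get
\begin{equation}\label{energy}
\int\Gamma+\int_0^1\!\!\int_{\Rr^d}\Gamma\rho_t\,dx\,dt\le C .
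\end{equation}
Next, we write
\[
|P|^{2\gamma-2}=\Gamma^{\frac{2\gamma-2}\gamma}\big(m^{-\alpha/\alpha_*}\big)^{\frac{2-\gamma}\gamma}.
\]
Because $m\le C$ and $\alpha\le\alpha_*$, we have $m^{-\alpha/\alpha_*}\le C/m$. Young's inequality now gives
\begin{equation}\label{b2}
\frac{d+1}4|b|^2\le\frac1m+C\Gamma+C .
\end{equation}
From \eqref{neg} with $r=0$, \eqref{energy}, and \eqref{b2}, we obtain $\int1/m\le C$. As $\log m\ge-1/m$, this implies $W(1)\ge-C$.

By \eqref{FPlog}, $-\Delta\log m\ge\div b+\frac1m-1-\frac14|b|^2$. Moreover,
\[
|b\cdot D\rho_t|\le\frac d4|b|^2\rho_t+\frac{|D\rho_t|^2}{d\,\rho_t}
\qquad\text{and}\qquad
\int_{\Rr^d}\frac{|D\rho_t|^2}{\rho_t}=\frac d{2t}.
\]
Using \eqref{b2}, we conclude that
\[
-W'(t)\ge\int_{\Rr^d}\Big(\frac1m-1-\frac{d+1}4|b|^2\Big)\rho_t-\frac1{2t}\ge-C\int_{\Rr^d}\Gamma\rho_t-C-\frac1{2t}.
\]
Integrate from $\mu$ to $1$ and use \eqref{energy}.
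\end{proof}

\begin{pro}\label{P:general}
Under the hypotheses of Theorem \ref{T1},
\begin{equation}\label{apriori}
\|u\|_{C^1}+\|m\|_\infty+\|1/m\|_\infty\le C .
\end{equation}
\end{pro}

\begin{proof}
The two lemmas give $\log\mu\ge-C$. The other bounds follow from Proposition \ref{P:upper} and Lemma \ref{L:Wup}.
\end{proof}

\section{Improved estimates for asymptotically radial Hamiltonians}\label{sec:radial}

In this section, the hypotheses of Theorem \ref{T2} are in force; in particular, $\ba<\gamma/2$. We first choose an exponent $\theta$, then estimate $|Du|/m^\theta$, and finally deduce \eqref{apriori}.

\subsection{Choice of the exponent}

Let
\[
B(\theta)=\gamma(\gamma-2)\theta^2+2\gamma\theta-\ba(1+\gamma\theta).
\]

\begin{lemma}\label{L:theta}
There is $\theta>0$ such that, with $\sigma=(\gamma-1)(\alpha-\theta)$,
\begin{equation}\label{theta}
\theta\le\sigma<\tfrac12\qquad\text{and}\qquad B(\theta)^2<4\gamma\theta^2(1-\theta).
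\end{equation}
\end{lemma}

\begin{proof}
Let $t=\max\{0,\alpha-\frac1{2(\gamma-1)}\}$. Since $\ba<\gamma/2$, we have $t<\ba/\gamma<1/2$. The first condition in \eqref{theta} holds for all $\theta\in(t,\ba/\gamma)$. Note that $B(0)=-\ba<0$ and $B(\ba/\gamma)=\ba(1-2\ba/\gamma)>0$. If $B(t)<0$, we take for $\theta$ a zero of $B$ in $(t,\ba/\gamma)$.

Suppose that $B(t)\ge0$. Then $t>0$, so $\ba=\frac12+(\gamma-1)t$, and substitution gives
\[
B(t)=\big(\tfrac12-t\big)(\gamma t-1).
\]
By continuity, it suffices to show that $B(t)<2t\sqrt{\gamma(1-t)}$ and to take $\theta$ slightly larger than $t$. If $\gamma>36$, then \eqref{range2} gives $\gamma t\le1$, so $B(t)=0$. If $\gamma\le36$, then
\[
\frac{B(t)}{\sqrt\gamma}\le\big(\tfrac12-t\big)\big(6t-\tfrac16\big)<2t\big(1-\tfrac35t\big)\le2t\sqrt{1-t}.
\]
The strict inequality holds because $\frac{24}5t^2-\frac76t+\frac1{12}$ has negative discriminant. The last one holds because $t\le\frac12$.
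\end{proof}

\subsection{A weighted gradient estimate}

Fix $\theta$ and $\sigma$ as in Lemma \ref{L:theta}, and define
\[
y=\frac{|Du|}{m^\theta M^{\alpha-\theta}},\qquad\text{so that}\qquad |P|^{\gamma-1}=y^{\gamma-1}\lambda^\sigma .
\]
On the open set $\Omega=\{Du\ne0\}$, we set
\[
z=\log y,\quad e=\frac{Du}{|Du|},\quad S=\frac{D^2u}{|Du|},\quad \tau=\frac{\Delta u}{|Du|},\quad h=\frac a\gamma|P|^{\gamma-1}.
\]
Then $Dz=Se-\theta\xi$. If $H=a|p|^\gamma/\gamma$ and the terms $u+V$ are omitted, then $\tau=h$ and $b=\gamma he$. We measure the deviation from this case by
\[
R=1+|\tau-h|+|b-\gamma he| .
\]

\begin{lemma}\label{L:Z}
There is a smooth vector field $Z$ on $\Omega$ such that
\[
|Z-Dz|\le R\qquad\text{and}\qquad \div Z\ge ch^2-C\big(|Dz|^2+R^2\big).
\]
\end{lemma}

\begin{proof}
Define
\[
Z=(Se-\tau e)-\theta(\xi+b)+(1+\gamma\theta)he=Dz+(h-\tau)e-\theta(b-\gamma he).
\]
The first claim is clear from the second expression. Write $S_e=e\cdot Se$ and $\xi_e=e\cdot\xi$. Since $Se=D\log|Du|$, direct differentiation gives
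\begin{align*}
\div(Se)&=|S|^2-2|Se|^2+\frac{Du\cdot D\Delta u}{|Du|^2},\\
\div(\tau e)&=\tau^2-2\tau S_e+\frac{Du\cdot D\Delta u}{|Du|^2},\\
\div(he)&=h\big(\tau+(\gamma-2)S_e-\ba\,\xi_e+e\cdot D\log a\big).
\end{align*}
The symmetry of $S$ implies $|S|^2-2|Se|^2\ge-S_e^2$. Together with \eqref{FPlog}, these formulas yield
\[
\div Z\ge-(S_e-\tau)^2+\theta\,\xi\cdot(\xi+b)+(1+\gamma\theta)h\big(\tau+(\gamma-2)S_e-\ba\,\xi_e\big)-C(1+h).
\]
On the right-hand side, we replace $S_e$, $\tau$, and $b$ by $\theta\xi_e$, $h$, and $\gamma he$. Each of these differs from its replacement by at most $|Dz|+R$, and $R\ge1$. Therefore,
\[
\div Z\ge\theta|\xi|^2-\theta^2\xi_e^2+B(\theta)h\xi_e+\gamma\theta h^2-C(|Dz|+R)\big(|Dz|+R+|\xi|+h\big).
\]
By \eqref{theta}, the sum of the first four terms is at least $c(|\xi|^2+h^2)$. Young's inequality completes the proof.
\end{proof}

\begin{pro}\label{P:y}
For every $q>0$, there is $C_q$ such that
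\[
\int y^q\,m^{-2\sigma}\le C_q\int m^{-2\sigma}.
\]
\end{pro}

\begin{proof}
It suffices to consider large $q$. Let $\Phi=(y-1)_+^q$ and $\Psi=qy(y-1)_+^{q-1}$. These functions have compact support in $\Omega$, and they satisfy $D\Phi=\Psi Dz$ and $\Psi\ge q\Phi$. By Lemma \ref{L:Z},
\[
c\int\Phi h^2-C\int\Phi\big(|Dz|^2+R^2\big)\le-\int\Psi\,Dz\cdot Z\le\frac12\int\Psi\big(R^2-|Dz|^2\big).
\]
Hence, for $q\ge2C$,
\begin{equation}\label{bern}
c\int\Phi h^2\le\int\Psi R^2 .
\end{equation}

Next, we estimate $R$. The first equation in \eqref{mfg} gives
\[
(\tau-h)|Du|=m^\alpha\Big(H(x,P)-\frac a\gamma|P|^\gamma\Big)+u+V .
\]
On $\{y\ge1\}$, we have $M^\alpha/|Du|=\lambda^\theta/y\le\lambda^\sigma$, because $\theta\le\sigma$. Thus, Assumptions \ref{AV} and \ref{AR}, \eqref{Hrad}, and Proposition \ref{P:max} show that, for every $\eps>0$,
\[
R^2\le\big(\eps y^{2\gamma-2}+C_\eps\big)\lambda^{2\sigma}\qquad\text{on }\{y\ge1\}.
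\]
Since $h\simeq y^{\gamma-1}\lambda^\sigma$, \eqref{bern} implies $\int F(y)\lambda^{2\sigma}\le0$, where
\[
F(y)=c\,(y-1)_+^q\,y^{2\gamma-2}-qy\,(y-1)_+^{q-1}\big(\eps y^{2\gamma-2}+C_\eps\big).
\]
Take $\eps=c/(2q)$. Then $F(y)/y^{q+2\gamma-2}\to c/2$ as $y\to\infty$. Consequently, $F(y)\ge y^q-C_q$ for all $y\ge0$, and the result follows.
\end{proof}

\subsection{Bounds on $m$}

\begin{pro}\label{P:radial}
Under the hypotheses of Theorem \ref{T2}, the estimate \eqref{apriori} holds.
\end{pro}

\begin{proof}
We use repeatedly that
\begin{equation}\label{by}
|b|\le C(1+y^{\gamma-1})M^\sigma m^{-\sigma}.
\end{equation}
By \eqref{neg} with $r=0$, Proposition \ref{P:y}, and H\"older's inequality,
\[
\int\frac1m\le1+CM^{2\sigma}\int m^{-2\sigma}\le1+CM^{2\sigma}\Big(\int\frac1m\Big)^{2\sigma}.
\]
Since $2\sigma<1$, we get $\int1/m\le CM^\kappa$, with $\kappa=2\sigma/(1-2\sigma)$. Therefore,
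\begin{equation}\label{yq}
\int y^q\le M^{2\sigma}\int y^qm^{-2\sigma}\le C_qM^\kappa .
\end{equation}
Note that $\kappa$ does not depend on $q$.

We first bound $M$. Since $m-\Delta m=1+\div(mb)$, elliptic regularity and Morrey's inequality give $M\le C+C\|mb\|_{L^{2d}}$. Also, $\|m^{1-\sigma}\|_{L^{4d}}\le M^{1-\sigma-\frac1{4d}}$, because $\int m=1$. Thus, by \eqref{by} and \eqref{yq}, for large $q$,
\[
M\le C+CM^\sigma\|m^{1-\sigma}\|_{L^{4d}}\|1+y^{\gamma-1}\|_{L^{4d}}\le C+C_qM^{1-\frac1{4d}+\frac{\kappa(\gamma-1)}q}.
\]
Choosing $q>4d\kappa(\gamma-1)$, we obtain $M\le C$. Hence, $u$ is bounded, and $y$ is bounded in every $L^q$ with $q<\infty$.

Now \eqref{neg}, \eqref{by}, and Young's inequality give, for each $r\ge0$,
\[
\int m^{-r-1}\le C_r\int m^{-r-2\sigma}\big(1+y^{2\gamma-2}\big)\le\frac12\int m^{-r-1}+C_r .
\]
So $1/m$, and with it $P$ and $b$, is bounded in every $L^q$. By \eqref{mfg}, $u$ is then bounded in $W^{2,q}$ and $m$ in $W^{1,q}$, for all $q<\infty$. Since $D(1/m)=-Dm/m^2$, the function $1/m$ is also bounded in every $W^{1,q}$. Morrey's inequality gives \eqref{apriori}.
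\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:exist}

Uniqueness follows from Lions's argument \cite{Lions}; see also \cite{AP,GM}. We record it in pointwise form, because Section \ref{sec:nonexist} applies it to a singular solution.

\begin{lemma}\label{L:mono}
Let Assumption \ref{AM} hold. Let $(u_i,m_i)$, $i=1,2$, be smooth solutions of \eqref{mfg} in an open set, with $m_i>0$ and drifts $b_i$. Write $[f]=f_1-f_2$ and
\[
Y=[u]\big(D[m]+[mb]\big)-[m]\,D[u].
\]
Then $\div Y\ge0$, and the inequality is strict wherever $m_1\ne m_2$. In particular, Problem \ref{P1} has at most one solution.
\end{lemma}

\begin{proof}
The equations give
\[
\div Y=[mb]\cdot[Du]-[m^\alpha H]\,[m]-[V]\,[m].
\]
The term $-[V][m]$ is nonnegative, and it is positive where $m_1\ne m_2$. For the remaining terms, fix $x$ and consider the map
\[
(p,m)\mapsto\big(mD_pH(x,P),\,-m^\alpha H(x,P)\big),\qquad P=p/m^\alpha .
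\]
The quadratic form of its Jacobian at a vector $(\dot p,\dot m)$ equals
\[
m^{1-\alpha}\,w^TD^2_{pp}H(x,P)\,w+\alpha m^{\alpha-1}\dot m^2\,\Qq[H](x,P),\qquad w=\dot p-\tfrac\alpha2m^{\alpha-1}\dot m P .
\]
This is nonnegative, so the map is monotone. The first claim follows.

For two solutions on $\Tt^d$, we have $\int\div Y=0$, so $m_1=m_2$. At a maximum point of $[u]$, the first equation then gives $[u]=\Delta[u]\le0$. By symmetry, $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
It remains to prove existence, for which we use the Leray--Schauder degree. Let $H_\circ(p)=(1+|p|^2)^{\gamma/2}-1$ and
\[
(H_t,V_t)=
\begin{cases}
(tH_\circ,\,0),&0\le t\le1,\\
\big((2-t)H_\circ+(t-1)H,\ (t-1)V\big),&1\le t\le2 .
\end{cases}
\]
For $t\le1$, the maximum principle shows that the only solution of Problem \ref{P1} with data $(H_t,V_t)$ is $(0,1)$. For $1\le t\le2$, the data satisfy the hypotheses of the relevant theorem uniformly in $t$. By Proposition \ref{P:general} or \ref{P:radial}, there is $K>1$ such that all solutions, for all $t$, lie in the bounded open set
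\[
\mathcal O=\big\{(u,m)\in C^1(\Tt^d)\times C(\Tt^d):\ \|u\|_{C^1}<K,\ 1/K<m<K\big\}.
\]
On $\overline{\mathcal O}$, define
\[
T_t(u,m)=(1-\Delta)^{-1}\Big(-m^\alpha H_t(x,P)-V_t(x,m),\ 1+\div\big(mD_pH_t(x,P)\big)\Big).
\]
This map is continuous in $(t,u,m)$, and its range is bounded in $W^{2,q}\times W^{1,q}$ for each $q<\infty$. Hence, it is compact. At a fixed point, $Du$ and $m$ are H\"older continuous and $m>0$, so repeated use of Schauder estimates shows that $u$ and $m$ are smooth. Thus, there are no fixed points on $\partial\mathcal O$. The map $T_0$ is constant, with value $(0,1)\in\mathcal O$. Therefore, $\deg(I-T_2,\mathcal O,0)=1$, and $T_2$ has a fixed point.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{sec:nonexist}

\subsection{General Hamiltonians}

To prove Theorem \ref{T3}, we construct a pair $(u,m)$ whose density vanishes at one point, and then fit smooth data to it. Monotonicity excludes any other solution, as in a weak--strong uniqueness argument (compare \cite{FGM}). Throughout this subsection, $d\ge3$, $r=|x|$, $\Ss$ is the unit sphere in $\Rr^d$, and $\nabla$ is the gradient on $\Ss$.

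\begin{lemma}\label{L:U}
For every $s>0$, there is $U\in C^\infty(\Ss)$ with the following properties. The sets $\{U>0\}$ and $\{U<0\}$ are nonempty spherical caps, and $\nabla U\ne0$ on $\{U=0\}$. The function $\bar u=r^sU(x/r)$ satisfies $\Delta\bar u>0$ and $D\bar u\ne0$ in $\Rr^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $t=x_1/r$. For large $N$, set $\eps=\exp(-N-1)$, $\ell=1+\eps-t$, and $U=N+\log\ell$. As a function of $t$, $U$ has negative derivative, is positive at $t=-1$, and equals $-1$ at $t=1$. This gives all the claims except $\Delta\bar u>0$.

We have $r^{2-s}\Delta\bar u=\Delta_\Ss U+\beta U$, with $\beta=s(s+d-2)$. Since $d\ge3$,
\[
\Delta_\Ss U=\frac{(d-2)t-1}\ell+\frac{(1+t)\eps}{\ell^2}\ge-(d-2)+\frac{(1+t)\eps}{\ell^2}.
\]
Where $\beta U>d-2$, we are done. Elsewhere, $\ell\le C\eps$, with $C$ independent of $N$. For large $N$, we then have $t\ge0$ and $\eps/\ell^2>d-2+\beta$. This suffices because $U\ge-1$.
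\end{proof}

\begin{lemma}\label{L:J}
Let $\bar u$ be as in Lemma \ref{L:U}, and let $k,\delta>0$. There is a smooth antisymmetric matrix field $A$ on $\Rr^d\setminus\{0\}$, homogeneous of degree $k$, such that the divergence-free field $J_i=\sum_j\partial_jA_{ij}$ satisfies
\[
\big|\big(J-D(r^k)\big)\cdot D\bar u-\gamma r^k\Delta\bar u\big|\le\delta\,r^k\Delta\bar u .
\]
\end{lemma}

\begin{proof}
Let $X$ be a smooth tangent field on $\Ss$, extended homogeneously with degree $k-1$. Take $A_{ij}=X_ix_j-x_iX_j$. Then $J=\kappa X-x\div X$, where $\kappa=k+d-2$. On $\Ss$,
\[
J\cdot D\bar u=\kappa X\cdot\nabla U-sU\div_\Ss X=:\mathcal TX .
\]
All terms in the desired inequality have the same homogeneity, and $\Delta\bar u>0$ on $\Ss$. It is therefore enough to show that the range of $\mathcal T$ is dense in $C(\Ss)$.

Let $\nu$ be a finite signed measure that annihilates this range. If $X$ has compact support in $\{U\ne0\}$, then
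\[
\mathcal T\big(|U|^{\kappa/s}X\big)=-sU|U|^{\kappa/s}\div_\Ss X .
\]
Hence, on each of the two caps, $\nu$ has a density that is a constant multiple of $|U|^{-1-\kappa/s}$. This function is not integrable near $\{U=0\}$, so both constants vanish. Thus, $\nu$ is supported in $\{U=0\}$. Taking $X=\phi\nabla U$ gives $\int\phi|\nabla U|^2\,d\nu=0$ for all smooth $\phi$, so $\nu=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: parameters.} Since $\alpha>\alpha_*>-\frac12$, we can choose $k\in(0,2)$ such that
\[
s:=k\alpha-2\alpha_*\in(0,2).
\]
Fix $\eta\in C_c^\infty((\frac12,2))$ with $\eta(1)=0$ and $\eta'(1)=1$. Let $\varphi_\delta(t)=t^\gamma(1+\delta\eta(t))$, so that $\varphi_\delta(1)=1$ and $\varphi_\delta'(1)=\gamma+\delta$. Because $\alpha<4/\gamma$, there is $\delta_0\in(0,\frac12)$ such that
\begin{equation}\label{phi}
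\varphi_\delta\simeq t\varphi_\delta'\simeq t^2\varphi_\delta''\simeq t\varphi_\delta'-\varphi_\delta-\frac\alpha4t^2\varphi_\delta''\simeq t^\gamma
\qquad\text{for } t>0,\ |\delta|\le\delta_0 .
\end{equation}
Let $\bar u$, $A$, and $J$ be given by Lemmas \ref{L:U} and \ref{L:J}, with $\delta=\delta_0/2$. From here on, constants may depend on these choices.

\emph{Step 2: the singular pair.} Choose $u,m\in C^\infty(\Tt^d\setminus\{0\})$ such that $m>0$, $\int m=1$, and
\[
u=\bar u,\qquad m=r^k\qquad\text{near }0 .
\]
Let $\zeta$ solve $\Delta\zeta=m-1$ on $\Tt^d$. Since $m$ is H\"older continuous, $\zeta\in C^2(\Tt^d)$, and $\zeta$ is smooth away from $0$. Let $\psi$ be a smooth cutoff supported in $B_{1/4}$ and equal to $1$ near $0$. Define $b$ by
\[
Dm+mb=\div(\psi A)+D\zeta-D\zeta(0).
\]
Then $m-\Delta m-\div(mb)=1$ in $\Tt^d\setminus\{0\}$. Set
\[
P=\frac{Du}{m^\alpha},\qquad G=\frac{\Delta u-u+\arctan m}{m^\alpha}.
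\]
As $r\to0$, we have $mb=J-Dm+O(r)$, where $r=o(r^{k-1})$ because $k<2$. Also, $m^\alpha G=(1+o(1))\Delta u$, because $s<2$. By Lemma \ref{L:J} and the definition of $s$, there is a punctured ball about $0$ on which
\begin{equation}\label{sizes}
|P|\simeq r^{-\frac1{\gamma-1}},\qquad G\simeq|P|^\gamma,\qquad |b|\le C|P|^{\gamma-1},\qquad b\cdot P=(\gamma+\delta(x))G,
\end{equation}
where $\delta(x)$ is smooth and $|\delta(x)|\le\delta_0$.

\emph{Step 3: a Hamiltonian on the punctured ball.} Let $p^\perp$ be the component of $p$ orthogonal to $P(x)$. Define
\[
N(x,p)=\Big(\frac{(b\cdot p)^2}{(b\cdot P)^2}+\frac{|p^\perp|^2}{|P|^2}\Big)^{1/2},\qquad H_1(x,p)=G(x)\,\varphi_{\delta(x)}\big(N(x,p)\big).
\]
At $p=P(x)$, we have $N=1$ and $D_pN=b/(b\cdot P)$. Hence,
\begin{equation}\label{jet}
H_1(x,P)=G,\qquad D_pH_1(x,P)=b .
\end{equation}
By \eqref{sizes}, $b\cdot P\ge c|b||P|$. Thus, $N^2$ is a quadratic form in $p$ whose eigenvalues are comparable to $|P|^{-2}$. It follows from \eqref{phi} that $H_1$ satisfies, uniformly in $x$ and for $|p|\ge1$,
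\begin{equation}\label{good}
\begin{gathered}
|D_p^jH|\le C|p|^{\gamma-j}\quad(j=0,1,2),\qquad H\ge c|p|^\gamma-C,\\
D^2_{pp}H\ge c|p|^{\gamma-2}I,\qquad \Qq[H]\ge c|p|^\gamma .
\end{gathered}
\end{equation}

\emph{Step 4: smooth data on the torus.} Let $H_0(p)=(1+|p|^2)^{\gamma/2}-C_0$. Then $D^2H_0>0$, and
\[
\Qq[H_0]/|p|^\gamma\to(\gamma-1)(1-\alpha\gamma/4)>0\qquad\text{as } |p|\to\infty .
\]
Fix $C_0>1$ so large that $\Qq[H_0]>0$ everywhere. Then $H_0$ satisfies \eqref{good} for $|p|\ge1$. Choose $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$, and set
\[
\chi(x,p)=\omega(x)\,\chi_0\Big(\eps\log\frac{|p|}{|P(x)|}\Big),\qquad \tilde H=(1-\chi)H_0+\chi H_1 .
\]
Here $\eps\in(0,1)$ is chosen below. The smooth cutoff $0\le\omega\le1$ equals $1$ near $0$. Its support lies in the ball from Step 2 and is so small that $|P|\ge\exp(1/\eps)$ there.

The function $\chi$ vanishes for $|p|\le1$. Since $|P(x)|\to\infty$ as $x\to0$, it also vanishes near every point $(0,p)$. Thus, $\tilde H\in C^\infty(\Tt^d\times\Rr^d)$. The inequalities \eqref{good} are preserved by convex combinations, and $|D_p^j\chi|\le C\eps|p|^{-j}$ for $j=1,2$, with $C$ independent of $\eps$ and $\omega$. The derivatives of $\chi$ therefore contribute at most $C\eps|p|^{\gamma-2}$ to $D^2_{pp}\tilde H$ and at most $C\eps|p|^\gamma$ to $\Qq[\tilde H]$. We fix $\eps$ so small that $\tilde H$ satisfies \eqref{good} for $|p|\ge1$.

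Finally, define
\begin{align*}
g(x)&=b(x)-D_p\tilde H(x,P(x)),&H(x,p)&=\tilde H(x,p)+g(x)\cdot p,\\
V_0(x)&=m(x)^\alpha\big(G(x)-H(x,P(x))\big),&V(x,m)&=V_0(x)-\arctan m .
\end{align*}
By \eqref{jet}, $g$ and $V_0$ vanish near $0$, so they are smooth on $\Tt^d$. The linear term changes neither the Hessian in $p$ nor $\Qq$. Moreover, $p\cdot D_pH-H\ge\Qq[H]$. Hence, $H$ and $V$ have all the properties stated in the theorem. By construction, $(u,m)$ solves \eqref{mfg} in $\Tt^d\setminus\{0\}$.

\emph{Step 5: conclusion.} Suppose that $(u_2,m_2)$ solves Problem \ref{P1} with these data. Apply Lemma \ref{L:mono} to $(u,m)$ and $(u_2,m_2)$. Near $0$, we have $|Y|\le C/r$. Therefore,
\[
0\le\int_{\Tt^d\setminus B_\rho}\div Y\le C\rho^{d-2}\to0\qquad\text{as }\rho\to0 .
\]
It follows that $m_2=m$ away from $0$. Then $m_2(0)=0$, which is a contradiction.
\end{proof}

\subsection{Even Hamiltonians}

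The obstruction in Theorem \ref{T4} is one-dimensional. Near a high peak of the cost, a positive density would have to grow so fast that its mass would exceed one.

\begin{proof}[Proof of Theorem \ref{T4}]
The problem is invariant under $x\mapsto-x$ and under translations in $x_2,\dots,x_d$. Under Assumption \ref{AM}, Lemma \ref{L:mono} shows that any solution is an even function of $x_1$ alone. It thus suffices to exclude such solutions, and we may take $d=1$. Below, constants do not depend on $\Lambda\ge1$.

\emph{Step 1: $f:=-u-V\ge\Lambda/3$ on $[0,\frac16]$.} Let $\kappa=-H(0)\ge0$. Since $H$ is even and convex, $H\ge-\kappa$ and $PH'(P)-H(P)\ge\kappa$. Multiply the equations in \eqref{mfg} by $m-1$ and $-u$, respectively, add them, and integrate. This gives
\[
\kappa\int(m^{1+\alpha}-m^\alpha)\le\int m^{1+\alpha}(PH'-H)+\int m^\alpha H=\int(m-1)V\le C\Lambda .
\]
By Young's and H\"older's inequalities, $\kappa\int m^\alpha\le C\Lambda^{\alpha/(1+\alpha)}$. Next,
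\[
u-u''\le\Lambda\cos2\pi x+\frac\pi2+\kappa m^\alpha .
\]
The Green's function of $1-\partial_x^2$ on $\Tt$ is positive and bounded, so
\[
u\le\frac{\Lambda\cos2\pi x}{1+4\pi^2}+C\Lambda^{\alpha/(1+\alpha)}.
\]
Since $\cos2\pi x\ge\frac12$ on $[0,\frac16]$, the claim holds for large $\Lambda$.

\emph{Step 2: two differential inequalities.} Let $v=-u'$ and $g=H'(v/m^\alpha)$. By evenness, $v(0)=g(0)=m'(0)=0$. The equations read
\[
v'=f-m^\alpha H(v/m^\alpha),\qquad (m'-mg)'=m-1 .
\]
Because $H(p)\le pH'(p)$, we obtain on $[0,\frac16]$
\begin{equation}\label{ode}
v'+gv\ge\frac\Lambda3,\qquad m'\ge mg-x .
\end{equation}
The first inequality implies $v\ge0$, and hence $g\ge0$, on this interval.

\emph{Step 3: contradiction.} Let $K=648$, so that $\int_0^{1/6}Kx^2\,dx=1$. Since $m(0)>0$ and $\int m=1$, there is a first point $\ell\in(0,\frac16]$ with $m(\ell)=K\ell^2$. On $I=[\ell/2,\ell]$, we have $m\ge Kx^2$, so \eqref{ode} gives $(\log m)'\ge g-1/x$. Integrating this inequality, and using $m(\ell/2)\ge K\ell^2/4$, we get
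\[
\int_Ig\le\log8\qquad\text{and}\qquad m\le2K\ell^2\ \text{ on }I .
\]
The first inequality in \eqref{ode} then yields $v(x)\ge\frac\Lambda{24}(x-\ell/2)$ on $I$. Therefore, $v/m^\alpha\ge c\Lambda\ell^{1-2\alpha}$ on $[3\ell/4,\ell]$. By Assumption \ref{AH}, $H'(p)\ge cp^{\gamma-1}-C$ for $p\ge0$. Consequently,
\[
\log8\ge\int_{3\ell/4}^\ell g\ge c\Lambda^{\gamma-1}\ell^{\gamma-2\ba}-C\ge c\Lambda^{\gamma-1}-C,
\]
where the last step uses $2\ba\ge\gamma$. This is impossible for large $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y.~Achdou and A.~Porretta, \emph{Mean field games with congestion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 443--480.

\bibitem{CG} M.~Cirant and A.~Goffi, \emph{On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 240 (2021), 1521--1534.

\bibitem{CGPS} M.~Cirant, D.~A. Gomes, E.~A. Pimentel, and H.~S\'anchez-Morgado, \emph{Singular mean-field games}, arXiv:1611.07187.

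\bibitem{EFGNV} D.~Evangelista, R.~Ferreira, D.~A. Gomes, L.~Nurbekyan, and V.~Voskanyan, \emph{First-order, stationary mean-field games with congestion}, arXiv:1710.01566.

\bibitem{EG} D.~Evangelista and D.~A. Gomes, \emph{On the existence of solutions for stationary mean-field games with congestion}, J. Dynam. Differential Equations 30 (2018), 1365--1388; arXiv:1611.08232.

\bibitem{FG} R.~Ferreira and D.~A. Gomes, \emph{Existence of weak solutions to stationary mean-field games through variational inequalities}, arXiv:1512.05828.

\bibitem{FGM} R.~Ferreira, D.~A. Gomes, and B.~Majrashi, \emph{Weak-strong uniqueness for second-order mean-field games}, arXiv:2604.00681.

\bibitem{FGU} R.~Ferreira, D.~A. Gomes, and M.~Ucer, \emph{Solving mean-field games with monotonicity methods in Banach spaces}, arXiv:2506.21212.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

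\bibitem{GM} D.~A. Gomes and H.~Mitake, \emph{Existence for stationary mean-field games with congestion and quadratic Hamiltonians}, NoDEA 22 (2015), 1897--1910; arXiv:1407.8267.

\bibitem{GV} D.~A. Gomes and V.~Voskanyan, \emph{Short-time existence of solutions for mean-field games with congestion}, arXiv:1503.06442.

\bibitem{Graber} P.~J. Graber, \emph{Weak solutions for mean field games with congestion}, arXiv:1503.04733.

\bibitem{HMC} M.~Huang, R.~P. Malham\'e, and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{LL89} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I}, Math. Ann. 283 (1989), 583--630.

\bibitem{LL07} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

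\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France, 2007--2011.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\end{thebibliography}

\end{document}
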